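\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\let\phi=\varphi
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Pol{\mathcal{P}}
\newcommand\Her{\mathcal{H}}
\newcommand\bz{\mathbf{z}}
\newcommand\dirac{\mathfrak{D}}
\newcommand\pauli{\mathfrak{P}}

\begin{document}

\title[Zero-modes for unequal AB solenoids]{On the number of zero-modes for Aharonov-Bohm solenoids with unequal boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the zero-modes of the Dirac and Pauli operators with a regular magnetic field and finitely many Aharonov-Bohm solenoids, each with its own boundary condition. Suppose that $n$ solenoids all couple the spin components and that the total flux $\Phi\in(0,n)$ is not an integer. Then the largest possible number of zero-modes is $\min(\lfloor\Phi\rfloor,\lfloor n-\Phi\rfloor)$. For almost all positions of the solenoids, no boundary conditions of this kind give more than $\min(\lfloor\Phi\rfloor,\lfloor n-\Phi\rfloor,\lfloor\sqrt n\rfloor-1)$. This bound is always attained on an open set of positions, but in general not almost everywhere. Integer fluxes and non-coupling solenoids are treated as well.
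\end{abstract}

\maketitle

\section{Introduction}

For a regular, compactly supported magnetic field in the plane, the total flux determines the number of zero-modes of the Dirac and Pauli operators. This is the Aharonov-Casher formula (see~\cite{ac}). At an Aharonov-Bohm (AB) solenoid one also has to choose a boundary condition. For the Dirac operator these are parameterized by an angle $\tau\in[0,2\pi)$ (see~\cite{deSo,ta}), and all of them except $\tau=0$ and $\tau=\pi$ couple the two spin components.

Zero-modes for conditions that keep the components apart were studied in~\cite{ervo,gest,hiog,per05}. More recently, the extensions for one solenoid were analyzed in~\cite{bcf}, and Aharonov-Casher formulas for holes with the Atiyah-Patodi-Singer condition were proved in~\cite{fi}. The only count we know of for several coupling solenoids is that of Persson~\cite[Theorem~2.12]{per}. He assumes that all solenoids have the same $\tau$, and rules out zero-modes in the coupled case by a positivity argument.

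We remove the assumption of equal parameters. Positivity is then lost, zero-modes appear, and their number depends on the positions of the solenoids. We determine how large it can be, both for arbitrary and for generic positions. For $n$ solenoids and flux near $n/2$, the answers are about $n/2$ and $\sqrt n$, respectively.

The zero-modes can be viewed as sections of a line bundle on a binary curve, that is, on two spheres glued at finitely many points. Caporaso~\cite{ca} proved Clifford's theorem for such curves, and the Brill-Noether theorem in rank at most two. He~\cite{he} extended the latter to all ranks, with ramification conditions at two points. Those of our upper bounds that do not involve signs are statements of these two types. We prove them directly, but claim no novelty for them as facts about curves. Self-adjointness, however, forces the gluing constants to be \emph{real}, and the complex theory does not say whether the bounds can then be reached. Our main results concern this question.

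In Section~\ref{sec:dirac} we express the dimension of the kernel through the rank of a moment matrix, following~\cite{ac,per}. This also shows that the coupled case of Persson's theorem needs a correction for large flux. We then treat arbitrary positions (Theorem~\ref{thm:all}) and generic positions (Theorem~\ref{thm:gen}). The generic bound turns out to be optimal for every number of solenoids and every flux. One would expect it to be attained at almost every position, and we disprove this in Theorem~\ref{thm:nine}.

In Section~\ref{sec:pauli} we pass to the Pauli operator, give spin-flip invariant extensions with many zero-modes, and discuss what is left open.

\section{The Dirac operator with unequal boundary conditions}
\label{sec:dirac}

We work in the setting of~\cite{per}, whose results are quoted with the numbering of the arXiv version. Let $z_1,\ldots,z_n\in\C$ be distinct, let $B_0\in C_0^1(\R^2)$ be real, and let
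\[
B=B_0+\sum_{j=1}^n2\pi\alpha_j\delta_{z_j},\qquad 0<\alpha_j<1.
\]
The total flux and the scalar potential are
\[
\Phi=\frac1{2\pi}\int B_0+\sum_{j=1}^n\alpha_j,\qquad
h=\frac1{2\pi}\log|\cdot|*B_0+\sum_{j=1}^n\alpha_j\log|\cdot-z_j|.
\]
Write $z-z_j=r_je^{i\theta_j}$. There are real constants $g_j$ such that
\begin{equation}\label{eq:asymp}
h=\alpha_j\log r_j+g_j+O(r_j)\quad(z\to z_j),\qquad
h=\Phi\log|z|+o(1)\quad(z\to\infty).
\end{equation}
Away from the solenoids the Dirac action on $\psi=(\psi_+,\psi_-)^t$ is
\[
\mathfrak d\psi=-2i\bigl(e^{-h}\partial_z(e^h\psi_-),\ e^{h}\partial_{\bar z}(e^{-h}\psi_+)\bigr)^t.
\]
Put $\sigma(\alpha)=2^\alpha\Gamma(\alpha)$ and
\[
c^\pm_{-\alpha_j}=\lim_{r_j\to0}\frac{r_j^{\alpha_j}}{2\pi}\int_0^{2\pi}\psi_\pm\,d\theta_j,\qquad
c^\pm_{\alpha_j-1}=\lim_{r_j\to0}\frac{r_j^{1-\alpha_j}}{2\pi}\int_0^{2\pi}\psi_\pm e^{i\theta_j}\,d\theta_j.
\]
Given $\tau_1,\ldots,\tau_n\in[0,2\pi)$, the operator $\dirac$ acts as $\mathfrak d$ on those $\psi\in(L_2)^2$ for which $\mathfrak d\psi\in(L_2)^2$ and, for every $j$, $c^+_{-\alpha_j}=c^-_{\alpha_j-1}=0$ and
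\begin{equation}\label{eq:bc}
\sin(\tau_j/2)\,\sigma(\alpha_j)\,c^+_{\alpha_j-1}
=i\cos(\tau_j/2)\,\sigma(1-\alpha_j)\,c^-_{-\alpha_j}.
\end{equation}
It is self-adjoint by~\cite[Theorem~2.2]{per}.

\subsection{A formula for the number of zero-modes}

We call a solenoid \emph{coupling} if $\tau_j\notin\{0,\pi\}$, and number the solenoids so that the coupling ones are at $\bz=(z_1,\ldots,z_m)$. Let
\[
\omega=\prod_{j\le m}(z-z_j),\qquad \omega_0=\prod_{\tau_j=0}(z-z_j),\qquad \phi=\Phi-\deg\omega_0,
\]
and introduce the \emph{weights}
\begin{equation}\label{eq:weights}
d_j=\cot(\tau_j/2)\,e^{-2g_j}|\omega_0(z_j)|^2\,\frac{\sigma(1-\alpha_j)}{\sigma(\alpha_j)},\qquad j\le m.
\end{equation}
As $\tau_j$ runs through the coupling values, $d_j$ runs through $\R\setminus\{0\}$. For any given field, choosing the coupling conditions is thus the same as choosing non-zero real weights.

Let $\{x\}$ be the number of integers $l$ with $0\le l<x-1$, and let $\Pol_l$ be the space of complex polynomials of degree less than $l$. We put
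\[
a=\{\phi\},\qquad b=\{m-\phi\},\qquad
\nu=\begin{cases}1,&\phi\notin\mathbb Z,\\ 2,&\phi\in\mathbb Z.\end{cases}
\]
If $1<\phi<m-1$, then $a,b\ge1$ and $a+b+\nu=m$. We will use, for various sets of nodes, Lagrange's formulas
\begin{equation}\label{eq:lagr}
\frac{f(z)}{\omega(z)}=\sum_{j\le m}\frac{f(z_j)}{\omega'(z_j)(z-z_j)},\qquad
\sum_{j\le m}\frac{f(z_j)}{\omega'(z_j)}=[z^{m-1}]f,\qquad f\in\Pol_m,
\end{equation}
where $[z^l]f$ is the coefficient of $z^l$.

\begin{thm}\label{thm:formula}
If $\phi\le1$ or $\phi\ge m-1$, then $\dim\ker\dirac=\{-\phi\}+\{\phi-m\}$. If $1<\phi<m-1$, then $\dim\ker\dirac$ equals
\begin{equation}\label{eq:K}
K(\bz,d)=a-\rank\Bigl(\sum_{j\le m}d_jz_j^l\bar z_j^s\Bigr)_{0\le l<a+\nu,\ 0\le s<a}.
\end{equation}
\end{thm}

\begin{proof}
The equation $\mathfrak d\psi=0$ says that $f_+=e^{-h}\psi_+$ and $f_-=e^h\overline{\psi_-}$ are analytic away from the solenoids. By~\eqref{eq:asymp} and Laurent expansion, $\psi$ is square integrable near $z_j$ exactly when $f_+$ has at most a simple pole and $f_-$ is regular there. In that case
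\[
c^+_{\alpha_j-1}=e^{g_j}\operatorname{Res}_{z_j}f_+,\qquad c^-_{-\alpha_j}=e^{-g_j}\overline{f_-(z_j)},
\]
and the other two boundary values vanish. So $\tau_j=\pi$ removes the pole of $f_+$, while $\tau_j=0$ forces a zero of $f_-$. We may therefore write $f_+=iQ/(\omega\omega_0)$ and $f_-=\omega_0P$ with $P$ and $Q$ entire. Square integrability at infinity and the remaining conditions~\eqref{eq:bc} become
\begin{equation}\label{eq:glue}
P\in\Pol_a,\qquad Q\in\Pol_b,\qquad
\frac{Q(z_j)}{\omega'(z_j)}=d_j\overline{P(z_j)}\quad(j\le m).
\end{equation}

If $\phi\le1$, then $P=0$ and $\omega$ divides $Q$. This leaves $\{-\phi\}$ dimensions, and $\{\phi-m\}=0$. If $\phi\ge m-1$, then $Q=0$ and $\omega$ divides $P$. This leaves $\{\phi-m\}$ dimensions, and $\{-\phi\}=0$.

Let $1<\phi<m-1$. By~\eqref{eq:lagr} and a dimension count, $Q\mapsto(Q(z_j)/\omega'(z_j))_j$ maps $\Pol_b$ bijectively onto the set of $\eta\in\C^m$ with $\sum\eta_jz_j^l=0$ for $0\le l<m-b=a+\nu$. Hence the solutions of~\eqref{eq:glue} correspond to the $P\in\Pol_a$ with
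\begin{equation}\label{eq:orth}
\sum_{j\le m}d_jP(z_j)\overline{\tilde P(z_j)}=0\quad\text{for all }\tilde P\in\Pol_{a+\nu},
\end{equation}
which gives~\eqref{eq:K}.
\end{proof}

If all $\tau_j$ are $0$, or all are $\pi$, we recover the values $\{|n-\Phi|\}$ and $\{|\Phi|\}$ of~\cite[Theorem~2.12]{per}. The value $0$ stated there for the other $\tau$ holds only when $-1\le\Phi\le n+1$. For example, if $m=n$ and $\Phi>n+1$, then $(0,e^{-h}\bar\omega)^t$ is a zero-mode all of whose boundary values vanish.

For the rest of this section we assume that $1<\phi<m-1$.

\subsection{Zero-modes for arbitrary positions}

Let $p$ and $q$ be the numbers of parameters $\tau_j$ in $(0,\pi)$ and in $(\pi,2\pi)$. These are the numbers of positive and negative weights.

\begin{thm}\label{thm:all}\leavevmode
\begin{enumerate}
\item[(i)] For all positions, $K(\bz,d)\le\min(a,b,p,q)$.
\item[(ii)] Let $z_1<\dots<z_m$ be real and let $0\le k\le\min(a,b)$. Every sequence of $m$ signs with at least $2k+\nu-1$ sign changes is the sequence of signs of some $d$ with $K(\bz,d)=k$.
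\item[(iii)] We have $K(\bz,d)\le(m-1)/2$, with equality only if $z_1,\ldots,z_m$ are collinear.
\end{enumerate}
\end{thm}

Taking alternating signs in (ii), we see that the maximum of $K$ is $\min(a,b)$ for every $\phi$. Suppose next that $p$ and $q$ are prescribed. If $\nu=1$ and $k\le\min(a,b,p,q)$, then $2k<m$, so the signs can be arranged with at least $2k$ changes. For non-integer flux the possible dimensions are therefore exactly $0,1,\ldots,\min(a,b,p,q)$. For integer flux all values up to $\min(a,b,p-1,q-1)$ occur.

\begin{proof}
(i) In~\eqref{eq:glue} each of $P$ and $Q$ determines the other, so $K\le\min(a,b)$. By~\eqref{eq:orth}, the vectors $(P(z_j))_j$ form a $K$-dimensional space on which the form $\sum d_j|x_j|^2$ vanishes. This form has signature $(p,q)$, so $K\le\min(p,q)$.

(ii) Take coprime real polynomials $A$ and $C$ of degrees $a-k$ and $b-k$, without zeros among the $z_j$, and put
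\[
d_j=\frac{C(z_j)}{A(z_j)\omega'(z_j)}.
\]
With $P^*(z)=\overline{P(\bar z)}$, condition~\eqref{eq:glue} says that $AQ-CP^*\in\Pol_m$ has $m$ zeros, that is, $AQ=CP^*$. The solutions are $P^*=Af$, $Q=Cf$ with $f\in\Pol_k$. Thus $K=k$.

The numbers $\omega'(z_j)$ alternate in sign. To get the prescribed signs, we place one zero of $AC$ in each gap $(z_j,z_{j+1})$ where no change is wanted. There are at most $m-2k-\nu=\deg AC$ such gaps. We put the other zeros at distinct points to the right of $z_m$, and replace $C$ by $-C$ if necessary.

(iii) The inequality follows from (i). Equality forces $\nu=1$ and $a=b=K$, and then the matrix in~\eqref{eq:K} vanishes. Together with the conjugate equations this gives
\[
\sum_{j\le m}d_j\ell(z_j)f(z_j)\overline{g(z_j)}=0
\]
for all $f,g\in\Pol_K$ and all real affine functions $\ell$ on $\R^2$. Given three of the $2K+1$ points, let $f\bar g$ vanish exactly at the other $2K-2$. Every $\ell$ that vanishes at two of the three points must then vanish at the third.
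\end{proof}

\subsection{Zero-modes for generic positions}

We call $\bz$ \emph{generic} if its $2m$ real coordinates are algebraically independent over $\mathbb Q$. Almost every $\bz$ is generic. We are interested in
\[
K_{\max}(\bz)=\max\bigl\{K(\bz,d):\ d\in(\R\setminus\{0\})^m\bigr\},
\]
the largest number of zero-modes that can be produced by tuning the coupling conditions. Put $c(k)=k^2+2\nu k$. The largest integer $k$ with $c(k)<m$ is
\[
\kappa=\begin{cases}\lfloor\sqrt m\rfloor-1,&\phi\notin\mathbb Z,\\ \lfloor\sqrt{m+3}\rfloor-2,&\phi\in\mathbb Z.\end{cases}
\]
Let $\kappa'$ be the largest integer $k$ with $c(k)<\max(a,b)+k+\nu$. Since $\max(a,b)\ge m/2-1$, we have $\kappa'\ge\lfloor\sqrt{m/2}\rfloor-2$.

\begin{thm}\label{thm:gen}\leavevmode
\begin{enumerate}
\item[(i)] If $\bz$ is generic, then $K_{\max}(\bz)\le\min(a,b,\kappa)$.
\item[(ii)] For each $k$ with $0\le k\le\min(a,b,\kappa)$ there is a non-empty open set of positions $\bz$, each of which admits non-zero real weights with $K(\bz,d)=k$.
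\item[(iii)] If $\bz$ is generic, then $K_{\max}(\bz)\ge\min(a,b,\kappa')$.
\end{enumerate}
In particular, the essential supremum of $K_{\max}$ equals $\min(a,b,\kappa)$.
\end{thm}

The proof rests on three lemmas. For a matrix $M$, let $M[l,s]$ be its upper left $l\times s$ corner, and let
\[
\delta_M(l,s)=\min(l,s)-\rank M[l,s].
\]
A \emph{staircase} is a set of pairs $(l,s)$ that contains no two pairs with $l<l'$ and $s<s'$.

\begin{lemma}\label{lem:stair}
Let $z_1,\ldots,z_m,w_1,\ldots,w_m\in\C$ be algebraically independent over $\mathbb Q$, let $d_j\in\C\setminus\{0\}$, and let $M=(\sum_jd_jz_j^{l-1}w_j^{s-1})_{l,s=1}^m$. Then $\sum_\Gamma\delta_M\le m-1$ for every staircase $\Gamma\subset\{0,\ldots,m\}^2$.
\end{lemma}

\begin{proof}
The matrix $M$ is a product of two Vandermonde matrices and a diagonal one, so it is invertible. Hence $\delta_M(l,s)=0$ if $l$ or $s$ is $0$ or $m$. This settles $m=1$ and lets us assume that $\Gamma\subset\{1,\ldots,m-1\}^2$. We use induction on $m$, and suppose that $\sum_\Gamma\delta_M\ge m$.

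\emph{Step 1: sending one point to infinity.} By Chevalley's theorem, the set of points of $\C^{2m}$ at which some non-zero weights give $\sum_\Gamma\delta_M\ge m$ is constructible over $\mathbb Q$. It contains a point with algebraically independent coordinates. It therefore contains a set $\{f\ne0\}$, where $f$ is a non-zero polynomial with rational coefficients.

Keep $z_j$ and $w_j$ for $j<m$, and replace $(z_m,w_m)$ by $(R^{\sqrt2},R)$. Then $f$ becomes a non-trivial combination of distinct powers of $R$. So for all large $R$ there are non-zero weights $d_j=d_j(R)$ with $\sum_\Gamma\delta_M\ge m$.

We let $R\to\infty$ along a sequence and renumber the first $m-1$ points. We may then assume that $|d_1|\ge\dots\ge|d_{m-1}|$, and that the phases of these weights and their consecutive ratios converge. Cut $\{1,\ldots,m-1\}$ into intervals at the places where $d_{j+1}/d_j\to0$, and let $r$ be the number of intervals.

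\emph{Step 2: the limit matrix.} Put $N_l(z)=\prod_{j<l}(z-z_j)$ and $\tilde N_s(w)=\prod_{j<s}(w-w_j)$. Replacing $z^{l-1}$ by $|d_l|^{-1/2}N_l$ and $w^{s-1}$ by $|d_s|^{-1/2}\tilde N_s$ is a triangular change of bases, so it preserves the ranks of all corners. It turns $M[m-1,m-1]$ into $C_R+uv^t$, where
\begin{gather*}
(C_R)_{ls}=\sum_{j=\max(l,s)}^{m-1}\frac{d_j}{|d_ld_s|^{1/2}}N_l(z_j)\tilde N_s(w_j),\\
u_l=d_m|d_l|^{-1/2}N_l(R^{\sqrt2}),\qquad v_s=|d_s|^{-1/2}\tilde N_s(R).
\end{gather*}
Only the terms with $j,l,s$ in one interval survive in the limit. Thus $C_R$ converges to a block diagonal matrix $C$.

Consider an interval with first element $o$. Up to triangular changes of bases, its block is a matrix as in the lemma. It is formed from the points of that interval and the non-zero weights $N_o(z_j)\tilde N_o(w_j)\lim d_j/|d_o|$. In particular the blocks are invertible. So $\delta_C(l,s)$ vanishes unless $l$ and $s$ lie in one interval, and then it equals the corresponding defect of the block. Applying the induction hypothesis to each block, we get
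\begin{equation}\label{eq:ind}
\sum_{\Gamma'}\delta_C\le m-1-r\quad\text{for every staircase }\Gamma'\subset\{0,\ldots,m-1\}^2.
\end{equation}

\emph{Step 3: comparison.} We have $u_l/u_{l+1}\to0$ and $v_s/v_{s+1}\to0$. Passing to a subsequence, we may assume that $u_lv_s\to t_{ls}\in\C\cup\{\infty\}$ for all $l,s$. In the $l\times s$ corner, subtract $u_{l'}/u_l$ times row $l$ from each row $l'<l$, and treat the columns in the same way. The result is
\[
C[l,s]+u_lv_sE_{ls}+o(1),
\]
where $E_{ls}$ is the matrix unit. Since the rank is lower semicontinuous, the following hold for large $R$.
\begin{itemize}
\item If $t_{ls}=0$, then $\delta_M(l,s)\le\delta_C(l,s)$.
\item If $t_{ls}=\infty$, then $\delta_M(l,s)\le\delta_C(l-1,s-1)$. To see this, divide the last row by $u_lv_s$.
\item If $t_{ls}\ne0,\infty$ and $l,s$ lie in different intervals, then $\delta_M(l,s)=0$. Indeed, if for instance $l<s$, then $C[l,s-1]$ already has rank $l$.
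\item If $t_{ls}\ne0,\infty$ and $l,s$ lie in one interval, then $\delta_M(l,s)\le\delta_C(l,s)+1$.
\end{itemize}
The last case occurs at most once for each interval, because within an interval $|u_lv_s/(u_{l'}v_{s'})|$ is comparable to $R^{\sqrt2(l-l')+s-s'}$.

Form $\Gamma'$ from $\Gamma$ by moving $(l,s)$ to $(l-1,s-1)$ whenever $t_{ls}=\infty$. No two pairs are identified, since $l-s$ is injective on a staircase. Moreover, $\Gamma'$ is a staircase. A violation could only come from a moved pair $(l,s)$ and an unmoved pair $(l',s')$ with $l\le l'$ and $s\le s'$, but then $t_{ls}=\infty$ implies $t_{l's'}=\infty$. By~\eqref{eq:ind},
\[
\sum_\Gamma\delta_M\le r+\sum_{\Gamma'}\delta_C\le m-1,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $m,a,\nu,k$ be any positive integers with $a+\nu\le m$. Let $\bz\in\C^m$ be generic and $d\in(\R\setminus\{0\})^m$. If~\eqref{eq:orth} has $k$ independent solutions $P\in\Pol_a$, then $k^2+2\nu k<m$.
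\end{lemma}

\begin{proof}
Lemma~\ref{lem:stair} applies with $w_j=\bar z_j$. The matrix $M$ is Hermitian, and $\rank M[a+\nu,a]\le a-k$. Let $\Gamma$ consist of the lattice points on the broken line
\[
(a+\nu,a-k+1)\to(a+\nu,a)\to(a,a)\to(a,a+\nu)\to(a-k+1,a+\nu).
\]
This is a staircase. At the $2\nu+1$ points of the two middle segments we have $\delta_M\ge k$. At the remaining points of each outer segment, $\delta_M$ is at least $k-1,\ldots,1$. Hence $m-1\ge(2\nu+1)k+k(k-1)=k^2+2\nu k$.
\end{proof}

To construct zero-modes we will start from weights of which some are zero and some infinite. Fix $1\le k\le\min(a,b)$ and split $\{1,\ldots,m\}$ into sets $I$ and $J$ with $|I|=a-k$ and $|J|=b+k+\nu$. We use the parameters
\[
t_j=d_j\quad(j\in J),\qquad t_l=1/d_l\quad(l\in I),
\]
and allow any $t\in\R^m$. On $\Pol_{a+\nu}\oplus\C^I$ consider the Hermitian form
\[
H\bigl((P,\xi),(\tilde P,\tilde\xi)\bigr)=\sum_{j\in J}t_jP(z_j)\overline{\tilde P(z_j)}
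+\sum_{l\in I}\Bigl(\xi_l\overline{\tilde P(z_l)}+P(z_l)\overline{\tilde\xi_l}-t_l\xi_l\overline{\tilde\xi_l}\Bigr).
\]
Let $Z(\bz,t)$ be the space of vectors in $\Pol_a\oplus\C^I$ that are $H$-orthogonal to all of $\Pol_{a+\nu}\oplus\C^I$. Such vectors satisfy $P(z_l)=t_l\xi_l$. Comparing with~\eqref{eq:orth}, we see that $\dim Z(\bz,t)=K(\bz,d)$ if no component of $t$ vanishes.

Put $\rho=\prod_{l\in I}(z-z_l)$. Let $\Her$ be the space of real-valued functions in the complex span of the monomials $z^l\bar z^s$ with $0\le l,s<k+\nu$ and $\min(l,s)<k$. Its real dimension is $c(k)$.

\begin{lemma}\label{lem:schur}
Near any point $(\bz,t)$ with $t_l=0$ for all $l\in I$ there is a smooth map $S$, with values in the dual space $\Her^*$, such that $\dim Z=k$ wherever $S=0$. At the given point,
\begin{equation}\label{eq:S}
S(F)=\sum_{j\in J}t_j|\rho(z_j)|^2F(z_j),\qquad
\frac{\partial S}{\partial t_j}(F)=|\rho(z_j)|^2F(z_j)\quad(j\in J),
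\end{equation}
and for $l\in I$, after complex linear extension,
\begin{equation}\label{eq:Sl}
\frac{\partial S}{\partial t_l}(f\bar g)=-\xi_l(f)\overline{\xi_l(g)},\qquad
\xi_l(f)=\frac1{\overline{\rho'(z_l)}}\sum_{j\in J}\frac{t_j|\rho(z_j)|^2f(z_j)}{\bar z_l-\bar z_j}.
\end{equation}
\end{lemma}

\begin{proof}
At the given point, the matrix of $H$ on $U=\Pol_{a-k}\oplus\C^I$ has the form $\left(\begin{smallmatrix}*&V^*\\V&0\end{smallmatrix}\right)$, where $V$ is an invertible Vandermonde matrix. So $H$ is non-degenerate on $U$ nearby. Each $f\in\Pol_{k+\nu}$ then has a unique lift $\hat f\in(\rho f,0)+U$ that is orthogonal to $U$, and this lift depends smoothly on $(\bz,t)$.

Define $S(f\bar g)=H(\hat f,\hat g)$, extend linearly, and restrict to $\Her$. The space $Z$ is contained in $\{\hat f:f\in\Pol_k\}$, and it is equal to this space when $S=0$.

At the given point, orthogonality to $\C^I$ gives $\hat f=(\rho f,\xi(f))$. Orthogonality to $\rho/(z-z_l)$ then gives the stated value of $\xi_l(f)$. The $t$-derivatives of the lifts lie in $U$, and so are orthogonal to all lifts. Hence $\partial_tS(f\bar g)=(\partial_tH)(\hat f,\hat g)$, and the formulas follow.
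\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Part (i) follows from Lemma~\ref{lem:upper} and Theorem~\ref{thm:all}(i). Positive weights give $K=0$, so in the other two parts we may assume that $k\ge1$.

(ii) We first construct a degenerate solution. Choose $L\subset J$ with $|L|=2k+\nu$. Let the points $z_j$, $j\in L$, be real and all the others non-real. With $\omega_L=\prod_{j\in L}(z-z_j)$, put
\[
t_j=\frac1{|\rho(z_j)|^2\omega_L'(z_j)}\quad(j\in L),\qquad t_j=0\quad(j\notin L).
\]
The restrictions to $\R$ of the functions in $\Her$ are exactly the real polynomials of degree at most $|L|-2$. Hence $S=0$ by~\eqref{eq:S} and~\eqref{eq:lagr}. By~\eqref{eq:Sl} and~\eqref{eq:lagr},
\[
\xi_l(f)=\frac{f(\bar z_l)}{\overline{\rho'(z_l)}\,\omega_L(\bar z_l)}.
\]
The $m$ derivatives of $S$ with respect to $t$ are thus non-zero multiples of the evaluations at the points $z_j$, $j\in J$, and $\bar z_l$, $l\in I$.

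Fix $j_0\in L$. The evaluations belonging to $L\setminus\{j_0\}$ are independent. We now choose the non-real points one at a time. A non-zero element of $\Her$ cannot vanish on an open set, so each new evaluation can be made independent of the previous ones, until they span $\Her^*$. Since $c(k)\le m-1$, there are enough points for this. We obtain a set $E$ of $c(k)$ indices, with $E\cap L=L\setminus\{j_0\}$, such that the derivatives $\partial S/\partial t_j$, $j\in E$, form a basis of $\Her^*$. By the implicit function theorem, the equation $S=0$ locally determines $(t_j)_{j\in E}$ as a continuous function of $\bz$ and the other parameters.

It remains to make all parameters non-zero. Move $\bz$ to a nearby generic position, keeping $(t_j)_{j\notin E}$ fixed. The set $T=\{j:t_j\ne0\}$ then satisfies $L\subset T\subset E\cup\{j_0\}$. Put
\[
\rho_0=\prod_{l\in I\setminus T}(z-z_l),\qquad a'=a-\deg\rho_0=k+|I\cap T|.
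\]
A vector $(P,\xi)\in Z$ is determined by $P$, and $P=\rho_0P_1$ with $P_1\in\Pol_{a'}$. Testing against $\rho_0\Pol_{a'+\nu}$ shows that $P_1$ solves~\eqref{eq:orth} with $a'$ in place of $a$, for the points $z_j$, $j\in T$, and the weights $d_j|\rho_0(z_j)|^2$. Also $|T|\ge|L|+|I\cap T|\ge a'+\nu$. Since $\dim Z=k$, Lemma~\ref{lem:upper} gives $|T|>c(k)$. Therefore $T=E\cup\{j_0\}$.

Now give the parameters outside $T$ small non-zero values, and let $\bz$ vary in a small neighborhood. By continuity the parameters in $E$ stay non-zero. Thus $K=k$ is attained throughout this neighborhood.

(iii) Conjugating~\eqref{eq:glue} interchanges $(P,a)$ and $(Q,b)$, and replaces $d_j$ by $1/(d_j|\omega'(z_j)|^2)$. So we may assume that $a\le b$. For $k=\min(a,\kappa')$ we then have $|J|>c(k)$.

Since $\bz$ is generic, any $c(k)$ of the evaluations at $z_j$, $j\in J$, form a basis of $\Her^*$. Each evaluation thus occurs in some real linear relation among them, and a suitable combination of these relations has no zero coefficient. By~\eqref{eq:S} we get $S=0$ at a point where $t_j\ne0$ on $J$ and $t_l=0$ on $I$. The derivatives with respect to $(t_j)_{j\in J}$ span $\Her^*$. By the implicit function theorem we can make all $t_l$ non-zero, while keeping $S=0$ and all $t_j\ne0$.
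\end{proof}

\subsection{Nine solenoids}

It is natural to ask whether equality holds in Theorem~\ref{thm:gen}(i) for almost every $\bz$. For $m=9$ and $3<\phi<4$ we have $a=3$, $b=5$, $\kappa=2$ and $\kappa'=1$. The next theorem shows that $K_{\max}$ then takes each of the values $1$ and $2$ on a set of positive measure.

\begin{thm}\label{thm:nine}
If $m=9$ and $3<\phi<4$, then $K_{\max}\le1$ on a non-empty open set of positions.
\end{thm}

We will treat infinity as a tenth point. For $\zeta,d\in\C^{10}$ let
\[
G(d)=\Bigl(\sum_{j=1}^{10}d_j\zeta_j^l\bar\zeta_j^s\Bigr)_{l,s=0}^3.
\]

\begin{lemma}\label{lem:ten}
For all $\zeta$ in a non-empty open set, every real $d$ with $\rank G(d)\le1$ has at most one non-zero component.
\end{lemma}

\begin{proof}
We find all complex solutions for certain nearly collinear points.

\emph{Step 1: the points.} For a monic real polynomial $\Omega=\sum\Omega_lx^l$ of degree ten, put
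\[
\tilde\Omega=\Omega-2\Omega_3x^3-2\Omega_7x^7.
\]
If $\Omega=(1+x)^{10}$, then $\tilde\Omega>0$ on $\R$. This is clear for $x\le0$. For $x>0$ it follows from $45x^2+210x^4>120x^3$ and $210x^6+45x^8>120x^7$. We can therefore fix a nearby $\Omega$ with ten simple negative zeros $x_j$, such that $\tilde\Omega$ has ten simple non-real zeros.

Write $\Omega=x^4y+\varrho$ with polynomials $y$ and $\varrho$, $\deg\varrho\le3$. Put $y_j=y(x_j)$ and $\lambda(f)=\sum_jf(x_j)/\Omega'(x_j)$. Since $x^4y=-\varrho$ at the points $x_j$, formula~\eqref{eq:lagr} gives
\begin{equation}\label{eq:lambda}
\lambda(yf)=[x^3]f\quad(f\in\Pol_{10}),\qquad \lambda(y^2)=\Omega_7,\qquad\lambda(x^4y^2)=-\Omega_3.
\end{equation}
We take $\zeta_j=x_j+\eta y_j$, where $\eta$ is small and purely imaginary.

\emph{Step 2: the equations.} For $t\in\C$ let $\mu_{ls}=\sum_jd_j(\zeta_j-t)^l(\bar\zeta_j-t)^s$. The matrix $(\mu_{ls})_{l,s=0}^3$ has the same rank as $G(d)$. So the complex vectors $d$ with $\sum d_j=1$ and $\rank G(d)=1$ correspond to the solutions $(t,d)\in\C^{11}$ of the eleven equations
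\begin{equation}\label{eq:system}
\mu_{00}=1,\qquad\mu_{10}+\mu_{01}=0,\qquad\mu_{ls}=\mu_{l0}\mu_{0s}\quad(1\le l,s\le3).
\end{equation}
The second equation says that $t=\sum d_j\operatorname{Re}\zeta_j$. Put
\[
X_l=\sum_jd_j(x_j-t)^l,\quad Y_l=\sum_jd_jy_j(x_j-t)^l,\quad W_l=\sum_jd_jy_j^2(x_j-t)^l.
\]

For $t\ne0$, the ten forms $X_0,\ldots,X_6,Y_2,Y_3,Y_4$ are coordinates on the space of $d$. Indeed, suppose that they all vanish. The first seven give $d_j=g(x_j)/\Omega'(x_j)$ with $g\in\Pol_3$. By~\eqref{eq:lambda}, the last three say that $(x-t)^2g$ is a combination of $1$ and $x^4$. Since it has a double zero at $t\ne0$, it follows that $g=0$.

The vector with coordinates $(1,0,\ldots,0)$ is, when $\Omega(t)\ne0$,
\[
d_j=\gamma\,\frac{x_j^4-t^4}{(x_j-t)^2\,\Omega'(x_j)},\qquad\gamma=-\frac{\Omega(t)}{4t^3}.
\]
This is checked from~\eqref{eq:lagr} and~\eqref{eq:lambda}, which also give $Y_1=\gamma$ and $W_2=-\gamma(\Omega_3+\Omega_7t^4)$. For this vector we obtain, by continuity for all $t\ne0$,
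\begin{equation}\label{eq:twenty}
4Y_1^2-2W_2=\frac{\Omega(t)\tilde\Omega(t)}{4t^6}.
\end{equation}

\emph{Step 3: twenty solutions.} The first two equations in~\eqref{eq:system} are $X_0=1$ and $X_1=0$. Substitute
\[
X_l=\eta^2\hat X_l\quad(2\le l\le6),\qquad Y_l=\eta\hat Y_l\quad(2\le l\le4).
\]
Then $\mu_{l0}=\eta\beta_l+O(\eta^2)$ and $\mu_{0l}=-\eta\beta_l+O(\eta^2)$, where $(\beta_1,\beta_2,\beta_3)=(Y_0,2Y_1,0)$. After division by $\eta^2$, the other nine equations are holomorphic in $(\eta,t,\hat X,\hat Y)$ for $t\ne0$. They read
\[
\hat X_{l+s}+(l-s)\hat Y_{l+s-1}+\tfrac12\bigl((l-s)^2-l-s\bigr)W_{l+s-2}+\beta_l\beta_s+O(\eta)=0,
\]
where the second term is absent if $l=s$.

At $\eta=0$ the quantities $W_l$ and $\beta_l$ depend only on $t$. The eight equations with $(l,s)\ne(2,2)$ form an invertible linear system for $\hat X$ and $\hat Y$, and they give $\hat X_4=0$. The equation with $(l,s)=(2,2)$ then says that~\eqref{eq:twenty} vanishes. So there are twenty solutions with non-zero Jacobian, one for each zero of $\Omega\tilde\Omega$.

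By the implicit function theorem, \eqref{eq:system} has twenty non-degenerate solutions for small $\eta\ne0$. Those coming from the zeros of $\Omega$ are the ten standard basis vectors $d$, for which $t=x_j$ and $\hat X=\hat Y=0$. The other ten have non-real $t$. Fix such an $\eta$. For all $\zeta$ near the resulting configuration, the basis vectors remain non-degenerate solutions, and the ten non-degenerate solutions with non-real $t$ persist.

\emph{Step 4: there are no others.} The linear map $G$ is injective, since otherwise no solution would be isolated. Its image defines a linear subspace of $\mathbb P^{15}$. This subspace meets the Segre variety $\mathbb P^3\times\mathbb P^3$ of rank one matrices, which has degree $\binom63=20$, in at least twenty isolated points. By B\'ezout's inequality, the number of irreducible components of an intersection of projective varieties is at most the product of their degrees (see~\cite[Example~12.3.1]{fu}). So the intersection consists of these twenty points.

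A real $d\ne0$ with $\rank G(d)\le1$ is thus a multiple of one of our solutions. The factor $\sum d_j$ is real, so that solution has real $t$. Hence it is a basis vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
Let $\zeta$ be as in Lemma~\ref{lem:ten}, with distinct components, and put $z_j=1/(\zeta_j-\zeta_{10})$ for $j\le9$. These positions fill an open set. After shrinking it, we may assume that the nine vectors $(z_j^l\bar z_j^s)_{l,s=0}^2\in\C^9$ are independent.

Suppose that $K(\bz,d)\ge2$, and let $M=(\sum_{j\le9}d_jz_j^l\bar z_j^s)_{l,s=0}^3$. The first three columns of this Hermitian matrix have rank at most one. Its upper left $3\times3$ corner is not zero, so $M_{oo}\ne0$ for some $o\le2$. It follows that $M_{ls}=M_{lo}M_{os}/M_{oo}$ for all $(l,s)\ne(3,3)$. Adding a suitable real number $d_{10}$ to $M_{33}$ therefore gives a matrix of rank one.

Reversing the order of the rows and columns of this matrix gives
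\[
\Bigl(\sum_{j\le10}d'_j(\zeta_j-\zeta_{10})^l(\bar\zeta_j-\bar\zeta_{10})^s\Bigr)_{l,s=0}^3,\qquad
d'=(d_1|z_1|^6,\ldots,d_9|z_9|^6,d_{10}).
\]
Hence $\rank G(d')=1$, which contradicts Lemma~\ref{lem:ten}.
\end{proof}

\section{The Pauli operator}
\label{sec:pauli}

Let $\pauli=\dirac^2$. Since $\langle\pauli\psi,\psi\rangle=\|\dirac\psi\|^2$, the two operators have the same kernel. All the theorems of Section~\ref{sec:dirac} therefore hold for $\pauli$.

\subsection{Spin-flip invariant operators with zero-modes}

By~\cite[Corollary~2.10 and Proposition~3.3]{per}, $\pauli$ is spin-flip invariant exactly when every $\tau_j$ is $\pi/2$ or $3\pi/2$. If the parameters are equal and $-1\le\Phi\le n+1$, there are no zero-modes. Mixing the two values changes this.

\begin{prop}
Let $n\ge3$. A spin-flip invariant operator $\pauli$ with $-1\le\Phi\le n+1$ has at most $\lfloor(n-1)/2\rfloor$ independent zero-modes. Equality holds if $B_0=0$, all $\alpha_j=1/2$, the points $z_1<\dots<z_n$ are real, and the $\tau_j$ alternate between $\pi/2$ and $3\pi/2$.
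\end{prop}

\begin{proof}
Here $m=n$ and $\phi=\Phi$, so the bound follows from Theorems~\ref{thm:formula} and~\ref{thm:all}. In the example $\Phi=n/2$, so $a=b=\lfloor(n-1)/2\rfloor$. Since $e^{2g_j}=|\omega'(z_j)|$, formula~\eqref{eq:weights} gives $d_j=\pm1/\omega'(z_j)$, with the same sign for all $j$. Every $P\in\Pol_a$ then solves~\eqref{eq:glue}, with $Q=\pm P^*$.
\end{proof}

\subsection{Discussion}

Table~\ref{tab} collects the results for the case where all solenoids are coupling and $1<\Phi<n-1$. Outside this range of fluxes the number of zero-modes is $\{-\Phi\}+\{\Phi-n\}$, whatever the positions and the coupling parameters.

\begin{table}[ht]
\caption{The largest number of zero-modes for $n$ coupling solenoids. Each entry is attained.}\label{tab}
\small
\begin{tabular}{l|ll}
&$\Phi\notin\mathbb Z$&$\Phi\in\mathbb Z$\\ \hline
equal $\tau_j$ (see~\cite{per})&$0$&$0$\\
any $\tau_j$, any $\bz$&$\min(a,b)$&$\min(a,b)$\\
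any $\tau_j$, generic $\bz$&$\min(a,b,\lfloor\sqrt n\rfloor-1)$&$\min(a,b,\lfloor\sqrt{n+3}\rfloor-2)$\\ \hline
$(a,b)$&$(\lfloor\Phi\rfloor,\lfloor n-\Phi\rfloor)$&$(\Phi-1,n-\Phi-1)$
\end{tabular}
\end{table}

By Theorem~\ref{thm:nine}, no formula in terms of $n$ and $\Phi$ can give $K_{\max}$ almost everywhere. We have not determined its smallest generic value in general. For $\Phi$ near $n/2$, Theorem~\ref{thm:gen} places that value between about $\sqrt{n/2}$ and $\sqrt n$. For integer flux and prescribed $p$ and $q$, Theorem~\ref{thm:all} gives the maximum only to within one. Finally, as in~\cite{per}, we have not considered boundary conditions that connect different solenoids.

\end{document}
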